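\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\title[A Short Proof of the Algebraic Integrability Conditions]
{A Short Proof of the Algebraic Integrability Conditions for Killing
Tensors on Constant Sectional Curvature Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sch\"obel's theorem that the integrability of a
valence two Killing tensor in constant curvature amounts to a quadratic and
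a cubic equation for its algebraic curvature tensor. The equations state
that two polynomial $4$-forms vanish, whereas integrability states that
their contractions with the Euler vector field vanish. Cartan's formula
shows that these statements are equivalent. The proof covers every
dimension, signature and curvature and uses no representation theory.
\end{abstract}

\maketitle

\section{Introduction}

Separation of variables is the classical way to solve the Hamilton-Jacobi
equation. Since the work of St\"ackel and Eisenhart \cite{Eis34}, orthogonal
separation coordinates have been described by Killing tensors whose
eigenvectors are normal to hypersurfaces. Nijenhuis expressed this property
by three non-linear partial differential equations \cite{Nij51}. A Killing
tensor which solves them is called integrable.

A manifold of constant sectional curvature is modelled on a quadric or a
hyperplane $M$ in a pseudo-Euclidean space $(V,g)$. McLenaghan, Milson and
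Smirnov parametrised its Killing tensors by the algebraic curvature tensors
on $V$ \cite{MMS04}, and Sch\"obel determined which of these give integrable
Killing tensors \cite{Sch12}. Our purpose is a simpler proof of his result.

\begin{maintheorem}[Sch\"obel]
Let $K$ be a Killing tensor on a constant sectional curvature manifold $M$
and let $R$ be the associated algebraic curvature tensor on $V$. Then $K$ is
integrable if and only if
\begin{subequations}\label{eq:main}
\begin{align}
\label{eq:main1}
\Alt_{a_2b_2c_2d_2}\;
\bar g_{ij}\,R^i{}_{b_1a_2b_2}R^j{}_{d_1c_2d_2}&=0,\\
\label{eq:main2}
\Alt_{a_2b_2c_2d_2}\Sym_{a_1b_1c_1d_1}\;
\bar g_{ij}\bar g_{kl}\,
R^i{}_{b_1a_2b_2}R^j{}_{a_1}{}^k{}_{c_1}R^l{}_{d_1c_2d_2}&=0.
\end{align}
\end{subequations}
Here $\Alt$ and $\Sym$ antisymmetrise and symmetrise in the indices shown.
For non-flat $M$ we set $\bar g=g$. For flat $M$ we let $\bar g$ be the
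pullback of the metric of $M$ under the orthogonal projection $V\to M$.
\end{maintheorem}

The proof in \cite{Sch12} translates the three Nijenhuis conditions into
equations for tensors with six, eight and ten free indices. It decomposes
these by means of Young symmetrisers and the Littlewood-Richardson rule. Two
linear systems of tensor identities are then derived, one to bring the
second condition into the form \eqref{eq:main2} and one to eliminate the
third. Sch\"obel later found a short argument for this last step, valid in
arbitrary curvature \cite{Sch16}. It diagonalises $K$, distinguishes cases
according to the multiplicities of the eigenvalues, and treats indefinite
metrics by approximation. We know of no earlier simplification of the other
steps.

We replace the whole argument by two short computations. The first,
equation~\eqref{eq:key}, turns the Nijenhuis conditions into a triangular
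system, which reduces to the vanishing of two $3$-forms $T_1$ and $T_2$ on
$M$. For the second we read \eqref{eq:main} as the vanishing of two
$4$-forms $A$ and $B$ on $V$, whose contractions with the Euler vector field
restrict to $2T_1$ and $2T_2$. Equation~\eqref{eq:closed} shows that $A$ is
closed, and that $B$ is closed once $A=0$. This suffices, because Cartan's
formula recovers a closed homogeneous form from its contraction with the
Euler field.

Several ingredients are borrowed. From \cite{Sch12} we take the formula for
$\nabla K$ and the observation that the radial direction in $V$ does not
contribute to the conditions. That paper also rewrites \eqref{eq:main1} as
$\Omega\wedge\Omega=0$ for the curvature form $\Omega$, and it remarks that
its Young projectors split the Koszul complex. Cartan's formula for the
Euler field is the standard homotopy of this complex. Letting polynomials in
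three variables act on the three slots of a tensor is a familiar device in
the study of the Nijenhuis torsion, see \cite{Bog04}. Here it takes the
place of the three eigenvalues in \cite{Sch16}. To our knowledge, the use of
\eqref{eq:key} and of the closedness of $B$ is new.

Section~\ref{sec:prelim} fixes the definitions. The proof of the Main
Theorem is Section~\ref{sec:proof}, which relies on no result of
\cite{Sch12} or \cite{Sch16}. In Section~\ref{sec:app} we illustrate the
forms $A$ and $B$ on Sch\"obel's family of integrable Killing tensors.

\section{Preliminaries}\label{sec:prelim}

\subsection{Killing tensors in constant sectional curvature}

A \emph{Killing tensor} on a pseudo-Riemannian manifold is a symmetric
$2$-tensor field $K$ with $\nabla_{(\alpha}K_{\beta\gamma)}=0$. We use the
same letter for the corresponding field of self-adjoint endomorphisms.

Let $V$ be a real vector space with a non-degenerate symmetric bilinear form
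$g$. The \emph{standard models} are the connected components of the quadrics
$g(x,x)=\pm1$ and the hyperplanes $g(x,u)=1$ with $g(u,u)\ne0$. Locally and
up to scale they exhaust the manifolds of constant sectional curvature, so
$M$ will always be a standard model or a non-empty connected open subset of
one. In all cases
\begin{equation}\label{eq:split}
V=T_xM\oplus\R x\qquad\text{for }x\in M.
\end{equation}
In \eqref{eq:main} indices are raised with $g$. Equivalently, we may keep
all indices of $R$ down and contract with $\bar g^{ij}$, which equals
$g^{ij}$ for a quadric and $g^{ij}-u^iu^j/g(u,u)$ for a hyperplane.

An \emph{algebraic curvature tensor} is a $4$-linear form $R$ on $V$ with
\[
R_{abcd}=-R_{bacd}=R_{cdab},\qquad R_{abcd}+R_{acdb}+R_{adbc}=0.
\]
The last equation is the Bianchi identity. We need the following result only
because it defines the word ``associated'' in the Main Theorem.

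\begin{theorem}[\cite{MMS04}]
The formula
\begin{equation}\label{eq:K}
K_x(Y,Z)=R(x,Y,x,Z),\qquad x\in M,\quad Y,Z\in T_xM,
\end{equation}
defines a linear isomorphism from the algebraic curvature tensors on $V$
onto the Killing tensors on $M$.
\end{theorem}

\subsection{Integrability}

We write the Nijenhuis torsion of $K$ as the trilinear form
\begin{equation}\label{eq:N}
\begin{split}
N(X,Y,Z)&=g\bigl(X,\;K^2[Y,Z]-K[KY,Z]-K[Y,KZ]+[KY,KZ]\bigr)\\
&=g\bigl(X,\;(\nabla_{KY}K)Z-K(\nabla_YK)Z
+K(\nabla_ZK)Y-(\nabla_{KZ}K)Y\bigr).
\end{split}
\end{equation}

\begin{definition}
The tensor $K$ is \emph{integrable} if it satisfies the Nijenhuis conditions
$C_0=C_1=C_2=0$, where
\[
C_m(X,Y,Z):=N(K^mX,Y,Z)+N(K^mY,Z,X)+N(K^mZ,X,Y).
\]
In index notation they read
$N^\delta{}_{[\beta\gamma}(K^m)_{\alpha]\delta}=0$ for $m=0,1,2$.
\end{definition}

These are the conditions which \cite{Sch12} proves equivalent to
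\eqref{eq:main}. They are introduced there, following \cite{Nij51}, as the
criterion for $K$ to admit \emph{eigencoordinates} near almost every point,
that is, coordinates whose coordinate vector fields are eigenvectors of $K$.
This interpretation presupposes that $K$ is diagonalisable, as it always is
in Riemannian signature.\footnote{For a constant null covector $\ell\ne0$ on
Minkowski space, the Killing tensor $\ell\otimes\ell$ has $N=0$ but no basis
of eigenvectors.} Section~\ref{sec:proof} does not use the interpretation.
We include its proof so that the Main Theorem is established in this sense
too, multiple eigenvalues included.

\begin{lemma}[cf.\ \cite{Nij51,Sch14}]
A self-adjoint endomorphism field which is diagonalisable over $\R$, with a
constant number of distinct eigenvalues, is integrable if and only if it
admits eigencoordinates near every point.
\end{lemma}

\begin{proof}
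The eigendistributions $H_\lambda$ are smooth and mutually orthogonal. By
the Frobenius theorem, eigencoordinates exist exactly when each
$H_\lambda^\perp$ is involutive: take $\dim H_\lambda$ independent first
integrals of $H_\lambda^\perp$ for each $\lambda$. For eigenvector fields
$X,Y,Z$ with eigenvalues $\lambda,\mu,\nu$, the first line of \eqref{eq:N}
gives
\begin{multline*}
N(X,Y,Z)=(\lambda-\mu)(\lambda-\nu)\,g(X,[Y,Z])\\
+(\mu-\nu)\bigl(Z(\mu)\,g(X,Y)+Y(\nu)\,g(X,Z)\bigr).
\end{multline*}
Integrability means that
\[
p(\lambda)N(X,Y,Z)+p(\mu)N(Y,Z,X)+p(\nu)N(Z,X,Y)=0
\]
for all polynomials $p$ of degree at most two. If $\lambda\ne\mu,\nu$, the
choice $p(t)=(t-\mu)(t-\nu)$ yields $g(X,[Y,Z])=0$, which is involutivity.
Conversely, involutivity removes the first summand of $N$. The cyclic sum
then consists of
\[
\bigl(p(\lambda)(\mu-\nu)Z(\mu)+p(\mu)(\nu-\lambda)Z(\lambda)\bigr)\,g(X,Y)
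\]
and its cyclic permutations. This term is zero, since either $\lambda=\mu$
identically or $g(X,Y)=0$.
\end{proof}

The tensor \eqref{eq:K} is real analytic, so the number of its distinct
eigenvalues is locally constant outside a closed null set. Hence a
diagonalisable Killing tensor on $M$ is integrable if and only if it admits
eigencoordinates near almost every point.

\section{The algebraic integrability conditions}\label{sec:proof}

Let $K$ be given by \eqref{eq:K}. No assumption is made on its eigenvalues
or its Jordan type.

\subsection{Reduction of the Nijenhuis conditions}

For a trilinear form $F$ on $T_xM$ put $F'(X,Y,Z):=F(Y,Z,X)$. Let
$\kappa_1,\kappa_2,\kappa_3$ be the operators which insert $K$ into the
first, second and third argument, so that for instance
$(\kappa_2F)(X,Y,Z)=F(X,KY,Z)$. They commute with each other, and
$(\kappa_iF)'=\kappa_{i+1}F'$ with subscripts modulo three. Define
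\[
W(X,Y,Z):=R(x,X,Y,Z),\qquad
T_m:=\kappa_1^mW+\kappa_2^mW'+\kappa_3^mW''.
\]
Thus $T_m$ is the $3$-form
\begin{equation}\label{eq:T}
T_m(X,Y,Z)=R(x,K^mX,Y,Z)+\text{cyclic in }X,Y,Z,
\end{equation}
and $T_0=0$ by the Bianchi identity.

\begin{proposition}\label{prop:T}
The Killing tensor $K$ is integrable if and only if $T_1=T_2=0$.
\end{proposition}

\begin{proof}
The covariant derivative of a vector field on $M$ differs from its ordinary
derivative in $V$ by a multiple of $x$ (which is zero for a hyperplane).
Since $x$ lies in the kernel of $R(x,\cdot,x,\cdot)$, differentiating
\eqref{eq:K} gives
\[
D(X,Y,Z):=(\nabla_XK)(Y,Z)=R(X,Y,x,Z)+R(x,Y,X,Z),
\]
that is, $D=W''-W'$. The second line of \eqref{eq:N} now reads
\begin{align*}
N&=(\kappa_2-\kappa_1)D'+(\kappa_1-\kappa_3)D''\\
&=(\kappa_2+\kappa_3-2\kappa_1)W
+(\kappa_1-\kappa_3)W'+(\kappa_1-\kappa_2)W''.
\end{align*}
Put $s:=\kappa_1+\kappa_2+\kappa_3$. Adding $(s-2\kappa_1)T_0=0$ we obtain
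\begin{equation}\label{eq:key}
N=T_1+(2s-6\kappa_1)W.
\end{equation}
Apply $\kappa_1^m$ and sum cyclically. As $T_1$ and $s$ are cyclically
invariant, this gives
\begin{align*}
C_0&=-3T_1,\\
C_1&=3sT_1-6T_2,\\
C_2&=(\kappa_1^2+\kappa_2^2+\kappa_3^2)T_1+2sT_2-6T_3.
\end{align*}
So $C_0=C_1=0$ is equivalent to $T_1=T_2=0$. Each $\kappa_i$ is a root of
$(t-\kappa_1)(t-\kappa_2)(t-\kappa_3)$, whence
\[
T_3=sT_2-(\kappa_1\kappa_2+\kappa_2\kappa_3+\kappa_3\kappa_1)T_1
+\kappa_1\kappa_2\kappa_3T_0.
\]
Therefore $T_1=T_2=0$ also implies $C_2=0$.
\end{proof}

\begin{remark}
For a Killing tensor on any pseudo-Riemannian manifold set
$W:=\frac13(D'-D'')$. Then $T_0=0$, and the Killing equation $D+D'+D''=0$
gives $D=W''-W'$. The same computation thus recovers the theorem of
\cite{Sch16} that the third Nijenhuis condition always follows from the
first two.
\end{remark}

\subsection{Two \texorpdfstringfallback}
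\end{document}
```The listing above broke off in Section 3.2. The complete paper follows and replaces it.

```latex
\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\title[A Short Proof of the Algebraic Integrability Conditions]
{A Short Proof of the Algebraic Integrability Conditions for Killing
Tensors on Constant Sectional Curvature Manifolds}

\begin{document}

\begin{abstract}
We give a short proof of Sch\"obel's theorem that the integrability of a
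valence two Killing tensor in constant curvature amounts to a quadratic and
a cubic equation for its algebraic curvature tensor. The equations state
that two polynomial $4$-forms vanish, whereas integrability states that
their contractions with the Euler vector field vanish. Cartan's formula
shows that these statements are equivalent. The proof covers every
dimension, signature and curvature and uses no representation theory.
\end{abstract}

\maketitle

\section{Introduction}

Separation of variables is the classical way to solve the Hamilton-Jacobi
equation. Since the work of St\"ackel and Eisenhart \cite{Eis34}, orthogonal
separation coordinates have been described by Killing tensors whose
eigenvectors are normal to hypersurfaces. Nijenhuis expressed this property
by three non-linear partial differential equations \cite{Nij51}. A Killing
tensor which solves them is called integrable.

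A manifold of constant sectional curvature is modelled on a quadric or a
hyperplane $M$ in a pseudo-Euclidean space $(V,g)$. McLenaghan, Milson and
Smirnov parametrised its Killing tensors by the algebraic curvature tensors
on $V$ \cite{MMS04}, and Sch\"obel determined which of these give integrable
Killing tensors \cite{Sch12}. Our purpose is a simpler proof of his result.

\begin{maintheorem}[Sch\"obel]
Let $K$ be a Killing tensor on a constant sectional curvature manifold $M$
and let $R$ be the associated algebraic curvature tensor on $V$. Then $K$ is
integrable if and only if
\begin{subequations}\label{eq:main}
\begin{align}
\label{eq:main1}
\Alt_{a_2b_2c_2d_2}\;
\bar g_{ij}\,R^i{}_{b_1a_2b_2}R^j{}_{d_1c_2d_2}&=0,\\
\label{eq:main2}
\Alt_{a_2b_2c_2d_2}\Sym_{a_1b_1c_1d_1}\;
\bar g_{ij}\bar g_{kl}\,
R^i{}_{b_1a_2b_2}R^j{}_{a_1}{}^k{}_{c_1}R^l{}_{d_1c_2d_2}&=0.
\end{align}
\end{subequations}
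Here $\Alt$ and $\Sym$ antisymmetrise and symmetrise in the indices shown.
For non-flat $M$ we set $\bar g=g$. For flat $M$ we let $\bar g$ be the
pullback of the metric of $M$ under the orthogonal projection $V\to M$.
\end{maintheorem}

The proof in \cite{Sch12} translates the three Nijenhuis conditions into
equations for tensors with six, eight and ten free indices. It decomposes
these by means of Young symmetrisers and the Littlewood-Richardson rule. Two
linear systems of tensor identities are then derived, one to bring the
second condition into the form \eqref{eq:main2} and one to eliminate the
third. Sch\"obel later found a short argument for this last step, valid in
arbitrary curvature \cite{Sch16}. It diagonalises $K$, distinguishes cases
according to the multiplicities of the eigenvalues, and treats indefinite
metrics by approximation. We know of no earlier simplification of the other
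steps.

We replace the whole argument by two short computations. The first,
equation~\eqref{eq:key}, turns the Nijenhuis conditions into a triangular
system, which reduces to the vanishing of two $3$-forms $T_1$ and $T_2$ on
$M$. For the second we read \eqref{eq:main} as the vanishing of two
$4$-forms $A$ and $B$ on $V$, whose contractions with the Euler vector field
restrict to $2T_1$ and $2T_2$. Equation~\eqref{eq:closed} shows that $A$ is
closed, and that $B$ is closed once $A=0$. This suffices, because Cartan's
formula recovers a closed homogeneous polynomial $4$-form from its
contraction with the Euler field.

Several ingredients are borrowed. From \cite{Sch12} we take the formula for
$\nabla K$ and the observation that the radial direction in $V$ does not
contribute to the conditions; both are proved again below. That paper also
rewrites \eqref{eq:main1} as $\Omega\wedge\Omega=0$ for the curvature form
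$\Omega$, and it remarks that its Young projectors split the Koszul complex.
Cartan's formula for the Euler field is the standard homotopy of this
complex. Letting polynomials in three variables act on the three slots of a
tensor is a familiar device in the study of the Nijenhuis torsion, see
\cite{Bog04}. Here it takes the place of the three eigenvalues in
\cite{Sch16}. To our knowledge, the use of \eqref{eq:key} and of the
closedness of $B$ is new.

Section~\ref{sec:prelim} fixes the definitions. The proof of the Main
Theorem is Section~\ref{sec:proof}, which relies on no result of
\cite{Sch12} or \cite{Sch16}. In Section~\ref{sec:app} we illustrate the
forms $A$ and $B$ on Sch\"obel's family of integrable Killing tensors.

\section{Preliminaries}\label{sec:prelim}

\subsection{Killing tensors in constant sectional curvature}

A \emph{Killing tensor} on a pseudo-Riemannian manifold is a symmetric
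$2$-tensor field $K$ with $\nabla_{(\alpha}K_{\beta\gamma)}=0$. We use the
same letter for the corresponding field of self-adjoint endomorphisms.

Let $V$ be a real vector space with a non-degenerate symmetric bilinear form
$g$. The \emph{standard models} are the connected components of the quadrics
$g(x,x)=\pm1$ and the hyperplanes $g(x,u)=1$ with $g(u,u)\ne0$. Locally and
up to scale they exhaust the manifolds of constant sectional curvature, so
$M$ will always be a standard model or a non-empty connected open subset of
one. In all cases
\begin{equation}\label{eq:split}
V=T_xM\oplus\R x\qquad\text{for }x\in M.
\end{equation}
In \eqref{eq:main} indices are raised with $g$. Equivalently, we may keep
all indices of $R$ down and contract with $\bar g^{ij}$, which equals
$g^{ij}$ for a quadric and $g^{ij}-u^iu^j/g(u,u)$ for a hyperplane.

An \emph{algebraic curvature tensor} is a $4$-linear form $R$ on $V$ with
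\[
R_{abcd}=-R_{bacd}=R_{cdab},\qquad R_{abcd}+R_{acdb}+R_{adbc}=0.
\]
The last equation is the Bianchi identity. We need the following result only
because it defines the word ``associated'' in the Main Theorem.

\begin{theorem}[\cite{MMS04}]
The formula
\begin{equation}\label{eq:K}
K_x(Y,Z)=R(x,Y,x,Z),\qquad x\in M,\quad Y,Z\in T_xM,
\end{equation}
defines a linear isomorphism from the algebraic curvature tensors on $V$
onto the Killing tensors on $M$.
\end{theorem}

\subsection{Integrability}

We write the Nijenhuis torsion of $K$ as the trilinear form
\begin{equation}\label{eq:N}
\begin{split}
&N(X,Y,Z)\\
&\quad=g\bigl(X,\;K^2[Y,Z]-K[KY,Z]-K[Y,KZ]+[KY,KZ]\bigr)\\
&\quad=g\bigl(X,\;(\nabla_{KY}K)Z-K(\nabla_YK)Z
+K(\nabla_ZK)Y-(\nabla_{KZ}K)Y\bigr).
\end{split}
\end{equation}

\begin{definition}
The tensor $K$ is \emph{integrable} if it satisfies the Nijenhuis conditions
$C_0=C_1=C_2=0$, where
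\[
C_m(X,Y,Z):=N(K^mX,Y,Z)+N(K^mY,Z,X)+N(K^mZ,X,Y).
\]
In index notation they read
$N^\delta{}_{[\beta\gamma}(K^m)_{\alpha]\delta}=0$ for $m=0,1,2$.
\end{definition}

These are the conditions which \cite{Sch12} proves equivalent to
\eqref{eq:main}. They are introduced there, following \cite{Nij51}, as the
criterion for $K$ to admit \emph{eigencoordinates} near almost every point,
that is, coordinates whose coordinate vector fields are eigenvectors of $K$.
This interpretation presupposes that $K$ is diagonalisable, as it always is
in Riemannian signature.\footnote{For a constant null covector $\ell\ne0$ on
Minkowski space, the Killing tensor $\ell\otimes\ell$ has $N=0$ but no basis
of eigenvectors.} Section~\ref{sec:proof} does not use the interpretation.
We include its proof so that the Main Theorem is established in this sense
too, multiple eigenvalues included.

\begin{lemma}[cf.\ \cite{Nij51,Sch14}]
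A self-adjoint endomorphism field which is diagonalisable over $\R$, with a
constant number of distinct eigenvalues, is integrable if and only if it
admits eigencoordinates near every point.
\end{lemma}

\begin{proof}
The eigendistributions $H_\lambda$ are smooth and mutually orthogonal. By
the Frobenius theorem, eigencoordinates exist exactly when each
$H_\lambda^\perp$ is involutive: take $\dim H_\lambda$ independent first
integrals of $H_\lambda^\perp$ for each $\lambda$. For eigenvector fields
$X,Y,Z$ with eigenvalues $\lambda,\mu,\nu$, the first expression in
\eqref{eq:N} gives
\begin{multline*}
N(X,Y,Z)=(\lambda-\mu)(\lambda-\nu)\,g(X,[Y,Z])\\
+(\mu-\nu)\bigl(Z(\mu)\,g(X,Y)+Y(\nu)\,g(X,Z)\bigr).
\end{multline*}
Integrability means that, at each point,
\[
p(\lambda)N(X,Y,Z)+p(\mu)N(Y,Z,X)+p(\nu)N(Z,X,Y)=0
\]
for all polynomials $p$ of degree at most two. If $\lambda\ne\mu,\nu$, the
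choice $p(t)=(t-\mu)(t-\nu)$ yields $g(X,[Y,Z])=0$, which is involutivity.
Conversely, involutivity removes the first summand of $N$. The cyclic sum
then consists of
\[
\bigl(p(\lambda)(\mu-\nu)Z(\mu)+p(\mu)(\nu-\lambda)Z(\lambda)\bigr)\,g(X,Y)
\]
and its cyclic permutations. This term is zero, since either $\lambda=\mu$
identically or $g(X,Y)=0$.
\end{proof}

The tensor \eqref{eq:K} is real analytic, so the number of its distinct
eigenvalues is locally constant outside a closed null set. Hence a
diagonalisable Killing tensor on $M$ is integrable if and only if it admits
eigencoordinates near almost every point.

\section{The algebraic integrability conditions}\label{sec:proof}

Let $K$ be given by \eqref{eq:K}. No assumption is made on its eigenvalues
or its Jordan type.

\subsection{Reduction of the Nijenhuis conditions}

For a trilinear form $F$ on $T_xM$ put $F'(X,Y,Z):=F(Y,Z,X)$. Let
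$\kappa_1,\kappa_2,\kappa_3$ be the operators which insert $K$ into the
first, second and third argument, so that for instance
$(\kappa_2F)(X,Y,Z)=F(X,KY,Z)$. They commute with each other, and
$(\kappa_iF)'=\kappa_{i+1}F'$ with subscripts modulo three. Define
\[
W(X,Y,Z):=R(x,X,Y,Z),\qquad
T_m:=\kappa_1^mW+\kappa_2^mW'+\kappa_3^mW''.
\]
Thus $T_m$ is the $3$-form
\begin{equation}\label{eq:T}
T_m(X,Y,Z)=R(x,K^mX,Y,Z)+\text{cyclic in }X,Y,Z,
\end{equation}
and $T_0=0$ by the Bianchi identity.

\begin{proposition}\label{prop:T}
The Killing tensor $K$ is integrable if and only if $T_1=T_2=0$.
\end{proposition}

\begin{proof}
The covariant derivative of a vector field on $M$ differs from its ordinary
derivative in $V$ by a multiple of $x$ (for a hyperplane the two agree).
Since $x$ lies in the kernel of $R(x,\cdot,x,\cdot)$, differentiating
\eqref{eq:K} gives
\[
D(X,Y,Z):=(\nabla_XK)(Y,Z)=R(X,Y,x,Z)+R(x,Y,X,Z),
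\]
that is, $D=W''-W'$. The second expression in \eqref{eq:N} now reads
\begin{align*}
N&=(\kappa_2-\kappa_1)D'+(\kappa_1-\kappa_3)D''\\
&=(\kappa_2+\kappa_3-2\kappa_1)W
+(\kappa_1-\kappa_3)W'+(\kappa_1-\kappa_2)W''.
\end{align*}
Put $s:=\kappa_1+\kappa_2+\kappa_3$. Adding $(s-2\kappa_1)T_0=0$ we obtain
\begin{equation}\label{eq:key}
N=T_1+(2s-6\kappa_1)W.
\end{equation}
Apply $\kappa_1^m$ and sum cyclically. As $T_1$ and $s$ are cyclically
invariant, this gives
\begin{align*}
C_0&=-3T_1,\\
C_1&=3sT_1-6T_2,\\
C_2&=(\kappa_1^2+\kappa_2^2+\kappa_3^2)T_1+2sT_2-6T_3.
\end{align*}
So $C_0=C_1=0$ is equivalent to $T_1=T_2=0$. Each $\kappa_i$ is a root of
$(t-\kappa_1)(t-\kappa_2)(t-\kappa_3)$, whence
\[
T_3=sT_2-(\kappa_1\kappa_2+\kappa_2\kappa_3+\kappa_3\kappa_1)T_1
+\kappa_1\kappa_2\kappa_3T_0.
\]
Therefore $T_1=T_2=0$ also implies $C_2=0$.
\end{proof}

\begin{remark}
For a Killing tensor on any pseudo-Riemannian manifold set
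$W:=\frac13(D'-D'')$. Then $T_0=0$, and the Killing equation $D+D'+D''=0$
gives $D=W''-W'$. The same computation thus recovers the theorem of
\cite{Sch16} that for Killing tensors the third Nijenhuis condition follows
from the first two.
\end{remark}

\subsection{The algebraic conditions as differential forms}

Let $x^i$ be linear coordinates on $V$ and $E=x^i\partial_i$ the Euler
vector field. Write $\iota_E$ and $\iota_i$ for contraction with $E$ and
$\partial_i$. On all of $V$ define the functions and $2$-forms
\[
K_{ij}:=R_{aibj}\,x^ax^b,\qquad
\omega_i:=\tfrac12R_{aibc}\,x^a\,dx^b\wedge dx^c,\qquad
\omega^i:=\bar g^{ij}\omega_j,
\]
and the $4$-forms
\[
A:=\omega_i\wedge\omega^i,\qquad B:=K_{ij}\,\omega^i\wedge\omega^j.
\]

\begin{proposition}\label{prop:AB}
The following are equivalent:
\begin{enumerate}
\item[(i)] $R$ satisfies \eqref{eq:main1} and \eqref{eq:main2};
\item[(ii)] $A=B=0$;
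\item[(iii)] $\iota_EA=\iota_EB=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The left hand side of \eqref{eq:main1} is symmetric in $b_1,d_1$, because
exchanging them amounts to the even permutation which exchanges $(a_2,b_2)$
with $(c_2,d_2)$. Both tensors in \eqref{eq:main} are therefore symmetric in
the indices with subscript $1$ and antisymmetric in those with subscript
$2$. By polarisation, nothing is lost if we contract each of the former with
$x$ and the latter with
$dx^{a_2}\wedge dx^{b_2}\wedge dx^{c_2}\wedge dx^{d_2}$. Up to non-zero
constants the results are $A$ and $B$. So (i) is equivalent to (ii), which
clearly implies (iii).

The Bianchi identity and the other symmetries of $R$ give, respectively,
\[
d\omega_i=0,\qquad
dK_{ij}=(R_{aibj}+R_{ajbi})\,x^adx^b=-\iota_j\omega_i-\iota_i\omega_j.
\]
Since $2$-forms commute, it follows that
\begin{equation}\label{eq:closed}
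dA=0,\qquad
dB=-2(\iota_j\omega_i)\wedge\omega^i\wedge\omega^j
=-(\iota_jA)\wedge\omega^j.
\end{equation}
The coefficients of the $4$-forms $A$ and $B$ are homogeneous of degree two
and four, so their Lie derivatives along $E$ are $6A$ and $8B$. Cartan's
formula reads
\[
6A=d\iota_EA+\iota_EdA,\qquad 8B=d\iota_EB+\iota_EdB.
\]
Assume (iii). The first equation gives $A=0$. Then $dB=0$ by
\eqref{eq:closed}, and the second gives $B=0$.
\end{proof}

\subsection{Proof of the Main Theorem}

By Propositions~\ref{prop:T} and~\ref{prop:AB} it remains to show that
$T_1=T_2=0$ on $M$ if and only if $\iota_EA=\iota_EB=0$ on $V$.

Let $x\in M$ and $X\in T_xM$. The vector with components
$\bar g^{ij}K_{jk}X^k$ is tangent to $M$: for a quadric because
$x^jK_{jk}=0$, and for a hyperplane because $u_i\bar g^{ij}=0$. Its inner
product with any $Y\in T_xM$ is $K(X,Y)$. Hence it is $KX$, and
\[
(\iota_E\omega^i)(X)=\bar g^{ij}K_{jk}X^k=(KX)^i,\qquad
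\bar g^{ij}K_{jk}\,(\iota_E\omega^k)(X)=(K^2X)^i.
\]
Now $\iota_EA=2(\iota_E\omega^i)\wedge\omega_i$ and
$\iota_EB=2\bar g^{ij}K_{jk}(\iota_E\omega^k)\wedge\omega_i$, while
$X^i\omega_i(Y,Z)=R(x,X,Y,Z)$. Comparing with \eqref{eq:T} we find
\[
(\iota_EA)|_{TM}=2T_1,\qquad(\iota_EB)|_{TM}=2T_2.
\]
This proves one implication.

For the other, suppose $T_1=T_2=0$. The forms $\iota_EA$ and $\iota_EB$ then
vanish on $T_xM$. They also vanish when one argument is $x$, since
$\iota_E\iota_E=0$. By \eqref{eq:split} all their coefficients are zero at
every point of $M$. These coefficients are homogeneous polynomials, so they
vanish on the cone $\{tx: t>0,\ x\in M\}$. Again by \eqref{eq:split}, this
cone is open in $V$. Hence they vanish identically.\qed

\section{Application}\label{sec:app}

The family constructed in \cite{Sch12} can be checked directly on $A$ and
$B$, by a version of the pigeonhole argument used there. For symmetric
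$2$-tensors $h$ and $k$ let
$(h\varowedge k)_{abcd}
=h_{ac}k_{bd}-h_{ad}k_{bc}-h_{bc}k_{ad}+h_{bd}k_{ac}$.

\begin{corollary}[\cite{Sch12}]
If $M$ is not flat, then
$R=\lambda_2\,h\varowedge h+\lambda_1\,h\varowedge g
+\lambda_0\,g\varowedge g$
defines an integrable Killing tensor for every symmetric $2$-tensor $h$ on
$V$ and all $\lambda_0,\lambda_1,\lambda_2\in\R$.
\end{corollary}

\begin{proof}
Regard $h$ as an endomorphism and put $\alpha_p:=(h^px)_i\,dx^i$. With $p,q$
ranging over $\{0,1\}$, the form $\omega^i$ is a linear combination of the
$\alpha_p\wedge(h^qdx)^i$, and $K_{ij}$ is a combination, with functions as
coefficients, of the $(h^p)_{ij}$ and the $(h^px)_i(h^qx)_j$. Thus each term
of $A$ and $B$ either contains a factor $(h^m)_{ij}\,dx^i\wedge dx^j=0$, or
contains a wedge product of four factors taken from
$\alpha_0,\alpha_1,\alpha_2$. So $A=B=0$.
\end{proof}

\end{document}
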